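\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\one}{\mathbf 1}
\newcommand{\post}{\mathcal P_f}
\newcommand{\pf}{\mathcal L_t}
\newcommand{\npf}{\hat{\mathcal L}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\Pres}{\mathrm P}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Thermodynamical formalism: a short proof]
{A Short Proof of the Thermodynamical Formalism for Meromorphic
Functions of Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayer and Urba\'nski proved that a hyperbolic meromorphic function of
finite order and rapid derivative growth has, for every geometric
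potential above a critical exponent, a pressure, a unique conformal
measure and a unique Gibbs state with bounded continuous density. We
give a short proof of the whole theorem. The density and the conformal
measure are both obtained from the resolvent of the transfer operator
divided by its norm, and uniqueness follows from a maximum principle.
The expanding hypothesis of the original statement is not used.
\end{abstract}

\maketitle

\section{Introduction}

The Julia set of a transcendental function is unbounded, and its
transfer operators are infinite series. Mayer and Urba\'nski
\cite{MU1} discovered that, for many meromorphic functions
$f:\C\to\oc$, these series can be controlled by Nevanlinna theory once
derivatives are measured in a suitable metric. They built a
thermodynamical formalism on this fact. Our aim is to show that their
main theorem follows from two elementary estimates and a short
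argument about positive operators.

\subsection{Thermodynamical formalism}
The first results in the subject concerned periodic functions, such as
the tangent family \cite{Ba} and the exponential family \cite{UZ}.
Periodicity was removed in \cite{MU1}. The memoir \cite{MU2} gives a
full account of that approach, and later work is surveyed in
\cite{MU4}.

The setting is as follows. As usual, $f$ is neither constant nor a
M\"obius map. Let $J$ be the part of its Julia set that lies in $\C$.
The \emph{radial Julia set} $J_r$ consists of the points $z\in J$
whose orbit stays in $\C$ and satisfies $\liminf_n|f^n(z)|<\infty$.
Let $\post$ be the closure in $\C$ of the set of finite points on the
forward orbits of the critical and asymptotic values. The function $f$
is \emph{topologically hyperbolic} if
$$
d:=\dist(J,\post)>0 .
$$
In \cite{MU1} it is called \emph{hyperbolic} if it is also expanding,
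that is, if $|(f^n)'|$ grows exponentially, uniformly on $J$.

\medskip
\noindent\emph{Rapid derivative growth:} for some $\kappa>0$ and some
real numbers $\alpha_1,\alpha_2$ with $\alpha_2>0$ and
$\alpha:=\alpha_1+\alpha_2>0$,
\begin{equation}\label{growth}
|f'(z)|\ge\kappa^{-1}(1+|z|)^{\alpha_1}\bigl(1+|f(z)|^{\alpha_2}\bigr),
\qquad z\in J\setminus f^{-1}(\infty).
\end{equation}

\noindent This is the form used in \cite{MU2}. The condition of
\cite{MU1}, which has the factor $1+|z|^{\alpha_1}$, implies it after
a change of $\kappa$.

For a metric $d\sigma=\gamma|dz|$ write
$|f'|_\sigma=|f'|\,(\gamma\circ f)/\gamma$. We take
$\gamma(z)=(1+|z|^{\alpha_2})^{-1}$ and consider the transfer operator
$$
\pf g(w)=\sum_{f(z)=w}|f'(z)|_\sigma^{-t}g(z),\qquad w\in J .
$$
Given $\lambda>0$, a Borel probability measure $m$ on $J$ is
\emph{$\lambda|f'|_\sigma^t$-conformal} if
$m(f(E))=\int_E\lambda|f'|_\sigma^t\,dm$ for all Borel sets
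$E\subset J$ on which $f$ is injective. The following statement
contains \cite[Theorem 1.1]{MU1}.

\begin{thm}\label{main}
Let $f$ be a topologically hyperbolic meromorphic function of finite
order $\rho$ that satisfies \eqref{growth}, and let $t>\rho/\alpha$.
\begin{itemize}
\item[(1)] The limit
$\Pres(t)=\lim_{n\to\infty}\frac1n\log\pf^n\one(w)$ exists, is finite,
and is the same for all $w\in J$.
\item[(2)] There is exactly one pair $(\lambda,m_t)$ such that $m_t$
is a $\lambda|f'|_\sigma^t$-conformal measure, and
$\lambda=e^{\Pres(t)}$. There is exactly one $f$-invariant probability
measure $\mu_t\ll m_t$, the Gibbs state, and it is equivalent to
$m_t$. Both measures are ergodic and give full mass to $J_r$.
\item[(3)] The density $\psi_t=d\mu_t/dm_t$ is continuous, bounded and
strictly positive on $J$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{MU1} the function is also assumed to be expanding. This is
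automatic when $\alpha_1\ge0$ \cite[Proposition 2.2]{MU1}, so the two
sets of hypotheses can differ only when $\alpha_1<0$.
\end{rem}

\subsection{Earlier proofs and the present one}
The proof in \cite{MU1,MU2} begins with a uniform version of Borel's
theorem, which \cite{MU1} derives from both main theorems of
Nevanlinna. It then has three stages.
\begin{itemize}
\item[(a)] The conformal measure is constructed by the method of
Patterson and Sullivan \cite{Pa,Su}. Auxiliary weights \cite{DU} are
needed in case the defining series converges at its critical parameter.
\item[(b)] The exponent $\alpha_2$ is lowered so that $\pf\one$
vanishes at infinity. With the conformal measure and the mixing of $f$
on $J$, this leads to two-sided bounds for the normalized iterates of
$\pf$, and then to the density.
\item[(c)] Following \cite{UZ}, one shows that escaping points are
negligible for conformal measures. Uniqueness is then proved by
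comparing such measures on small discs around the remaining points.
\end{itemize}
The recent paper \cite{Na} follows the same plan for a related class
of functions. Another route, developed for random systems in
\cite{MU3}, uses invariant cones and a contraction argument.

We divide the resolvent of $\pf$ by its \emph{operator norm}, where
(a) divides by the value of a series at one point. This norm always
blows up at the spectral radius, so there is no convergent case. The
normalized resolvents are bounded by construction, and they give the
density directly, so stage (b) disappears. A maximum principle shows
that the eigenfunction is unique up to a factor. The resolvents then
determine the integrals of test functions against any conformal
measure, which replaces stage (c). Finally, the statement about $J_r$
becomes an instance of Poincar\'e recurrence. From Nevanlinna theory
we need only the first main theorem.

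Several ingredients are borrowed. The metric, the tail estimate
(Lemma~\ref{tail}, reproved below) and its use for tightness are due
to Mayer and Urba\'nski, and our approximating measures are those of
Patterson and Sullivan up to normalization. Lemma~\ref{dist} is a
distortion estimate of a standard kind; compare \cite{Na}, where the
bound on inverse branches is drawn from an expansion estimate.
Producing an eigenvector from the blow-up of the resolvent, and
proving its uniqueness by subtracting an extremal multiple, are
classical devices of Perron--Frobenius theory \cite{KR,Bo,Sc}. Tail
conditions also stand in for compactness in the study of Feynman--Kac
kernels \cite{FRS}. The passage from uniqueness to ergodicity is
standard. Our contribution is to combine these devices so that the two
estimates suffice for all of Theorem~\ref{main}. We do not treat the
further results of \cite{MU1}, namely the spectral gap, Bowen's
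formula and real analyticity.

\section{Generalities}\label{gen}

From now on $f$ and $t$ are as in Theorem~\ref{main}. Functions on $J$
are real valued, $\|\cdot\|$ is the supremum norm on $J$, and $C_b$ is
the space of bounded continuous functions on $J$. We write $\preceq$
for an inequality up to a constant factor, and $\asymp$ when it holds
in both directions.

\subsection{Classical facts}
Besides textbook analysis and ergodic theory, we use the following
four facts. The case of interest is that of transcendental $f$, but
they also hold for rational $f$, a finite value $f(\infty)$ being
counted as asymptotic.

\begin{itemize}
\item[(F1)] The Fatou and Julia sets are completely invariant, and $J$
contains a periodic cycle. The backward orbit of a non-exceptional
point of $J$ is dense in $J$. Exceptional points are asymptotic or
critical values \cite{Be}. Since $J\cap\post=\emptyset$, the set
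$\bigcup_n f^{-n}(w)$ is therefore dense in $J$ for \emph{every}
$w\in J$.

\item[(F2)] If a simply connected domain $V\subset\C$ contains no
critical or asymptotic value, then $f$ maps each component of
$f^{-1}(V)$ conformally onto $V$ \cite{Ne}. In particular
$\post\ne\emptyset$, since otherwise $V=\C$ would make $f$ affine.

\item[(F3)] (Bieberbach, Koebe \cite{Po}.) If $F$ is univalent on the
disc $D(y,r)$, then $|F''(y)|\le4|F'(y)|/r$, and the image of $F$
contains $D(F(y),r|F'(y)|/4)$.

\item[(F4)] (First main theorem \cite[Chapter 1]{Ha}.) Let $n(r,w)$
count the solutions of $f(z)=w$ in $|z|\le r$, let $T(r)$ be the
Ahlfors--Shimizu characteristic, and let $[\cdot,\cdot]\le1$ be the
chordal distance. If $w\neq f(0)$, then
$$
\int_0^r n(x,w)\,\frac{dx}{x}\le T(r)+\log\frac1{[f(0),w]} .
$$
By the definition of the order, $T(r)=O(r^\beta)$ as $r\to\infty$ for
every $\beta>\rho$.
\end{itemize}

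\subsection{Conformal measures as eigenmeasures}
For a Borel probability measure $m$ on $J$, define the measure
$\pf^*m$ by $\int g\,d(\pf^*m)=\int\pf g\,dm$ for Borel $g\ge0$. Then
\begin{equation}\label{eigen}
m\text{ is }\lambda|f'|_\sigma^t\text{-conformal}
\quad\Longleftrightarrow\quad \pf^*m=\lambda m .
\end{equation}
Indeed, if $f$ is injective on a Borel set
$E\subset J\setminus f^{-1}(\infty)$, then
$\pf(\one_E|f'|_\sigma^t)=\one_{f(E)}$, so
$m(f(E))=\int_E|f'|_\sigma^t\,d(\pf^*m)$. Countably many such sets
cover $J\setminus f^{-1}(\infty)$, and $0<|f'|_\sigma<\infty$ there.
This gives \eqref{eigen} away from the poles. At a pole,
$|f'|_\sigma$ is understood as a limit, which lies in $(0,\infty]$ by
\eqref{growth}. There both sides of \eqref{eigen} say that the pole
has measure zero.

\subsection{Normalization}
Fix $p\in\post$. On $J$ we have $|z-p|\ge d$, hence
$|z-p|\asymp1+|z|$. So the continuous function
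$q(z)=|z-p|^{\alpha_2t}(1+|z|^{\alpha_2})^{-t}$ satisfies $q\asymp1$
on $J$. If $L$ is the transfer operator for the metric
$|z-p|^{-\alpha_2}|dz|$, then $\pf g=q^{-1}L(qg)$. Passing from $L$ to
$\pf$ thus multiplies eigenmeasures by $q$ and divides densities by
$q$, up to normalizing constants. Also $\pf^n\one\asymp L^n\one$
uniformly in $n$. It is therefore enough to prove Theorem~\ref{main}
for the new metric. After conjugating by a translation we may assume
that
\begin{equation}\label{norm}
0\in\post,\qquad d\sigma=|z|^{-\alpha_2}|dz|,\qquad
|f'(z)|_\sigma^{-t}\preceq|z|^{-\alpha t}
\ \text{ on } J\setminus f^{-1}(\infty).
\end{equation}
The last inequality is a restatement of \eqref{growth}.

\section{Growth condition and transfer operator}

We need two estimates for $\pf$. The first controls the preimages that
lie in $U_R=\{z\in J:|z|\ge R\}$.

\begin{lem}\label{tail}
We have $\|\pf\one\|<\infty$, and $\|\pf\one_{U_R}\|\to0$ as
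$R\to\infty$.
\end{lem}

\begin{proof}
Choose $\beta$ with $\rho<\beta<\alpha t$. The points $0$ and $f(0)$
lie in the Fatou set, so $[f(0),w]$ is bounded away from zero for
$w\in J$. By (F4),
$$
n(r,w)\le\int_r^{er}n(x,w)\,\frac{dx}x\preceq r^\beta
\qquad\text{for all } r\ge d,\ w\in J .
$$
Split $U_R$ into dyadic annuli. For $R\ge d$ and $w\in J$,
\eqref{norm} gives
$$
\pf\one_{U_R}(w)\preceq\sum_{j\ge0}n(2^{j+1}R,w)\,(2^jR)^{-\alpha t}
\preceq R^{\beta-\alpha t}.
$$
Since $U_d=J$, both assertions follow.
\end{proof}

Thus $\pf$ is a bounded positive operator on the bounded Borel
functions, and the norm of $\pf^n$ is $\|\pf^n\one\|$.

The second estimate concerns test functions. Let $\cG$ be the set of
$C^1$ functions $g:\C\to\mathbb R$ that are constant outside a compact
set. It contains $\one$, and a finite Borel measure on $J$ is
determined by its integrals against $\cG$.

\begin{lem}\label{dist}
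For every $g\in\cG$ there is a constant $C_g$ such that
$$
|\pf^ng(y)-\pf^ng(x)|\le C_g\,|y-x|\,\pf^n\one(x)
$$
for all $n\ge0$ and all $x,y\in J$ with $|y-x|<d/2$. In particular
$\pf^n g\in C_b$.
\end{lem}

\begin{proof}
The disc $D(x,d)$ misses $\post$, and
$f^{-1}(\C\setminus\post)\subset\C\setminus\post$. Applying (F2) $n$
times, we obtain univalent branches $F:D(x,d)\to\C\setminus\post$ of
$f^{-n}$ whose values at any point $y$ of the disc list $f^{-n}(y)$
without repetition. For $y\in J\cap D(x,d)$ we thus have
$$
\pf^ng(y)=\sum_F W_F(y)\,g(F(y)),\qquad
W_F(y)=|F'(y)|^t\,|y|^{\alpha_2t}\,|F(y)|^{-\alpha_2t}.
$$
Let $\zeta\in D(x,d/2)$. Then $|\zeta|\ge d/2$, and $F$ is univalent
on $D(\zeta,d/2)$ and omits $0\in\post$. By (F3),
$$
|F''(\zeta)|\le\frac8d\,|F'(\zeta)|,\qquad
|F'(\zeta)|\le\frac8d\,|F(\zeta)| .
$$
On $D(x,d/2)$ it follows that
$|\nabla\log W_F|\le A:=t(8+10\alpha_2)/d$, hence
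$W_F\le e^{Ad/2}W_F(x)$, and finally
$$
\bigl|\nabla\bigl(W_F\cdot(g\circ F)\bigr)\bigr|
\le e^{Ad/2}\Bigl(A\sup_\C|g|+\frac8d\sup_{z\in\C}|z|\,|\nabla g(z)|\Bigr)
W_F(x)=:C_gW_F(x).
$$
Integrate along the segment from $x$ to $y$ and sum over $F$.
\end{proof}

\section{Construction of the density and of the conformal measure}

Let $\lambda_t=\lim_n\|\pf^n\one\|^{1/n}<\infty$ be the spectral
radius of $\pf$. A point $z\in J$ of period $\ell$ gives
$\pf^{k\ell}\one(z)\ge|(f^\ell)'(z)|^{-tk}$ for all $k$, so
$\lambda_t>0$. Put $\npf=\lambda_t^{-1}\pf$.

\begin{thm}\label{exist}
There are a strictly positive function $h\in C_b$ and a Borel
probability measure $m_t$ on $J$ such that $\|h\|=1$, $\npf h=h$ and
$\npf^*m_t=m_t$.
\end{thm}

Both objects come from the normalized resolvent. For $0<s<1$ set
$$
M_s=\Bigl\|\sum_{n\ge0}s^n\npf^n\one\Bigr\|,\qquad
\cR_s=\frac1{M_s}\sum_{n\ge0}s^n\npf^n .
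$$
The series converges in operator norm, and $\cR_s$ is a positive
operator of norm one. For every bounded Borel function $g$,
\begin{equation}\label{res}
\cR_sg-\frac g{M_s}=s\,\npf\cR_sg=s\,\cR_s\npf g .
\end{equation}

\begin{lem}\label{blow}
$M_s\to\infty$ as $s\to1$.
\end{lem}

\begin{proof}
The number $M_s$ increases with $s$. Suppose that it stays below some
$M\in(1,\infty)$. Then $u=\sum_{n\ge0}\npf^n\one$ satisfies
$1\le u\le M$, so $\npf u=u-1\le(1-1/M)u$. Hence
$\npf^n\one\le\npf^nu\le M(1-1/M)^n$. This is impossible, because
$\npf$ has spectral radius one.
\end{proof}

\begin{lem}\label{compact}
Let $g\in\cG$. Every sequence $s_k\to1$ in $(0,1)$ has a subsequence
along which $\cR_{s_k}g$ converges uniformly on $J$ to a function
$u\in C_b$ with $\npf u=u$.
\end{lem}

\begin{proof}
The functions $u_k=\cR_{s_k}g$ satisfy $\|u_k\|\le\|g\|$. By
Lemma~\ref{dist},
$$
|u_k(y)-u_k(x)|\le C_g|y-x|\,\cR_{s_k}\one(x)\le C_g|y-x|
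\qquad\text{if } |y-x|<d/2 .
$$
By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on
compact subsets of $J$ to some $u\in C_b$ with $\|u\|\le\|g\|$. For
every large $R$,
$$
\|\npf u_k-\npf u\|\le\|\npf\one\|\sup_{J\setminus U_R}|u_k-u|
+2\|g\|\,\|\npf\one_{U_R}\| .
$$
Let $k\to\infty$ and then $R\to\infty$. By Lemma~\ref{tail},
$\npf u_k\to\npf u$ uniformly on all of $J$. Now \eqref{res} and
Lemma~\ref{blow} show that $u_k=s_k\npf u_k+g/M_{s_k}$ also converges
uniformly to $\npf u$. In particular $u=\npf u$.
\end{proof}

\begin{lem}\label{zero}
If $v\in C_b$ satisfies $\npf v=v\ge0$ and has a zero, then $v=0$.
\end{lem}

\begin{proof}
If $v(w)=0$, then $\npf^nv(w)=0$, so $v$ vanishes on $f^{-n}(w)$ for
every $n$. These points are dense in $J$ by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
By Lemma~\ref{compact} there are $s_k\to1$ and $h\in C_b$ such that
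\begin{equation}\label{seq}
\cR_{s_k}\one\to h=\npf h\quad\text{uniformly on } J .
\end{equation}
The functions $\cR_{s_k}\one$ are positive and have norm one, so
$h\ge0$ and $\|h\|=1$. Lemma~\ref{zero} gives $h>0$.

Fix $x\in J$ and consider the measures
$\nu_k(E)=\cR_{s_k}\one_E(x)$, which are weighted sums of point masses
on the backward orbit of $x$. Their total masses tend to $h(x)>0$. For
$R>|x|$, \eqref{res} gives
$$
\nu_k(U_R)=s_k\,\cR_{s_k}\npf\one_{U_R}(x)\le\|\npf\one_{U_R}\| ,
$$
so they are tight by Lemma~\ref{tail}. By Prokhorov's theorem, a
subsequence converges against all functions of $C_b$ to a measure
$\nu$ of mass $h(x)$. For $g\in\cG$ we have $\npf g\in C_b$, and
\eqref{res} evaluated at $x$ reads
$$
\int g\,d\nu_k-\frac{g(x)}{M_{s_k}}=s_k\int\npf g\,d\nu_k .
$$
In the limit, $\int g\,d\nu=\int\npf g\,d\nu$. Thus $\npf^*\nu=\nu$,
and we take $m_t=\nu/h(x)$.
\end{proof}

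\section{Uniqueness and Gibbs states}

Uniqueness rests on the following maximum principle. The function $h$
need not be bounded away from zero, so we compare other eigenfunctions
with it on a compact set and let the tail estimate handle the rest.

\begin{lem}\label{simple}
Every $u\in C_b$ with $\npf u=u$ is a constant multiple of $h$.
\end{lem}

\begin{proof}
Take $R$ so large that $\npf\one_{U_R}\le1/2$ and that the compact set
$K=\{z\in J:|z|\le R\}$ is not empty. Put $c=\min_K(u/h)$ and
$v=u-ch$. Then $v\ge0$ on $K$, with equality somewhere. So
$b=\sup_J(-v)$ is finite and non-negative, and $v\ge-b\one_{U_R}$ on
$J$. Applying $\npf$ gives $v\ge-b/2$. Hence $b\le b/2$, that is,
$b=0$. By Lemma~\ref{zero}, $v=0$.
\end{proof}

\begin{prop}\label{unique}
If $\nu$ is a Borel probability measure on $J$ and
$\pf^*\nu=\lambda\nu$, then $\lambda=\lambda_t$ and $\nu=m_t$.
\end{prop}

\begin{proof}
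We have $\lambda\int h\,d\nu=\int\pf h\,d\nu=\lambda_t\int h\,d\nu$
and $\int h\,d\nu>0$. So $\lambda=\lambda_t$ and $\npf^*\nu=\nu$.

Let $g\in\cG$. By Lemmas~\ref{compact} and~\ref{simple}, the sequence
in \eqref{seq} has a subsequence along which $\cR_{s_k}g\to c\,h$
uniformly, for some constant $c$. Neither the subsequence nor $c$
depends on $\nu$. Since $\npf^*\nu=\nu$,
$$
\int\cR_sg\,d\nu=\frac1{(1-s)M_s}\int g\,d\nu
=\int g\,d\nu\int\cR_s\one\,d\nu .
$$
Along the subsequence this becomes
$c\int h\,d\nu=\int g\,d\nu\int h\,d\nu$, so $\int g\,d\nu=c$. The
same computation applies to $m_t$. Therefore $\nu$ and $m_t$ agree on
$\cG$, and they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Pressure and conformal measure.} Since $0<h\le1$,
$$
\lambda_t^n\,h(w)=\pf^nh(w)\le\pf^n\one(w)\le\|\pf^n\one\|,
\qquad w\in J .
$$
This proves (1), with $\Pres(t)=\log\lambda_t$. The first assertion of
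(2) now follows from \eqref{eigen}, Theorem~\ref{exist} and
Proposition~\ref{unique}.

\smallskip
\emph{Invariance.} Put $\psi_t=h/\int h\,dm_t$ and
$\mu_t=\psi_tm_t$. Then $\mu_t$ is a probability measure equivalent to
$m_t$, and (3) holds. For Borel $E\subset J$ and bounded Borel $g$ we
have $\npf(g\one_{f^{-1}(E)})=\one_E\npf g$, and so
\begin{equation}\label{dual}
\int_{f^{-1}(E)}g\,dm_t=\int_E\npf g\,dm_t .
\end{equation}
With $g=\psi_t$ this says that $\mu_t(f^{-1}(E))=\mu_t(E)$.

\smallskip
\emph{The radial set.} By invariance, $\mu_t(f^{-n}(J))=1$ for all
$n$, so almost every orbit avoids the poles. By Poincar\'e's
recurrence theorem, for each integer $k\ge1$ almost every point of
$J\cap D(0,k)$ returns to this set infinitely often. Hence
$\mu_t(J_r)=1$, and also $m_t(J_r)=1$.

\smallskip
\emph{Ergodicity.} Suppose that $f^{-1}(E)=E$ up to an $m_t$-null set
and that $m_t(E)>0$. By \eqref{dual}, the probability measure
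$\one_Em_t/m_t(E)$ is fixed by $\npf^*$. It equals $m_t$ by
Proposition~\ref{unique}, so $m_t(E)=1$. Thus $m_t$ and $\mu_t$ are
ergodic.

\smallskip
\emph{Uniqueness of the Gibbs state.} Let $\mu\ll m_t$ be an invariant
probability measure and let $E\subset J$ be a Borel set. By Birkhoff's
theorem, $\frac1n\sum_{j<n}\one_E\circ f^j\to\mu_t(E)$ almost
everywhere for $\mu_t$, hence also for $\mu$. Integrating against
$\mu$ gives $\mu(E)=\mu_t(E)$.
\end{proof}

\begin{thebibliography}{MMM}

\bibitem[Ba]{Ba} K. Bara\'nski, \emph{Hausdorff dimension and measures
on Julia sets of some meromorphic maps}, Fund. Math. 147 (1995),
239--260.

\bibitem[Be]{Be} W. Bergweiler, \emph{Iteration of meromorphic
functions}, Bull. Amer. Math. Soc. 29 (1993), 151--188.

\bibitem[Bo]{Bo} F. F. Bonsall, \emph{Positive operators compact in an
auxiliary topology}, Pacific J. Math. 10 (1960), 1131--1138.

\bibitem[DU]{DU} M. Denker, M. Urba\'nski, \emph{On the existence of
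conformal measures}, Trans. Amer. Math. Soc. 328 (1991), 563--587.

\bibitem[FRS]{FRS} G. Ferr\'e, M. Rousset, G. Stoltz, \emph{More on
the long time stability of Feynman--Kac semigroups}, arXiv:1807.00390.

\bibitem[Ha]{Ha} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon
Press, Oxford (1964).

\bibitem[KR]{KR} M. G. Krein, M. A. Rutman, \emph{Linear operators
leaving invariant a cone in a Banach space}, Uspehi Mat. Nauk 3
(1948), no. 1(23), 3--95.

\bibitem[MU1]{MU1} V. Mayer, M. Urba\'nski, \emph{Geometric
thermodynamical formalism and real analyticity for meromorphic
functions of finite order}, arXiv:math/0606294; Ergodic Theory Dynam.
Systems 28 (2008), 915--946. Statement numbers refer to the arXiv
version.

\bibitem[MU2]{MU2} V. Mayer, M. Urba\'nski, \emph{Thermodynamical
formalism and multifractal analysis for meromorphic functions of
finite order}, Mem. Amer. Math. Soc. 203 (2010), no. 954;
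arXiv:math/0701275.

\bibitem[MU3]{MU3} V. Mayer, M. Urba\'nski, \emph{Random dynamics of
transcendental functions}, arXiv:1409.7179.

\bibitem[MU4]{MU4} V. Mayer, M. Urba\'nski, \emph{Thermodynamic
formalism and geometric applications for transcendental meromorphic
and entire functions}, arXiv:2007.15875.

\bibitem[Na]{Na} H. Naderiyan, \emph{Thermodynamic formalism for a
class of hyperbolic transcendental meromorphic functions},
arXiv:2506.06760.

\bibitem[Ne]{Ne} R. Nevanlinna, \emph{Analytic Functions}, Springer,
Berlin (1970).

\bibitem[Pa]{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian
group}, Acta Math. 136 (1976), 241--273.

\bibitem[Po]{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal
Maps}, Springer, Berlin (1992).

\bibitem[Sc]{Sc} H. H. Schaefer, \emph{Some spectral properties of
positive linear operators}, Pacific J. Math. 10 (1960), 1009--1019.

\bibitem[Su]{Su} D. Sullivan, \emph{Seminar on conformal and
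hyperbolic geometry}, Preprint IHES (1982).

\bibitem[UZ]{UZ} M. Urba\'nski, A. Zdunik, \emph{Real analyticity of
Hausdorff dimension of finer Julia sets of exponential family},
Ergodic Theory Dynam. Systems 24 (2004), 279--315.

\end{thebibliography}

\end{document}
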